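\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dem}{\noindent{\em Proof: }}
\newcommand{\qed}{\begin{flushright}$\blacksquare$\end{flushright}}
\newcommand{\der}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{(\mathbb{C},+)}
\newcommand{\CX}{\mathbb{C}[x_1,\dots,x_n]}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}

\title{Hilbert's fourteenth problem \\ for proper $\CP$-actions \\
and for factorially closed subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give two counterexamples to Hilbert's fourteenth problem. The
first one is a triangular $\CP$-action on $\CC^5$ which is
fixed-point free, proper and Zariski locally trivial, and whose ring
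of invariants is not finitely generated. Its orbit space is a smooth
contractible fourfold with a non-Noetherian ring of regular
functions. The second one is a factorially closed subalgebra of the
polynomial ring in four variables which is not finitely generated.
It shows that the factorially closed subalgebras of transcendence
degree $d$ in $\CX$ are all finitely generated exactly when
$d\leq 2$ or $d=n$.
\end{abstract}

\section{Introduction}

This paper deals with the finite generation of rings of invariants.
Let $\varphi:\CC\times\CC^n\rightarrow\CC^n$ be an algebraic
$\CP$-action. It is the flow of a locally nilpotent derivation
$\der$ of $\CX$, and its ring of invariants is the kernel of $\der$.
The action is {\em free} if it has no fixed point, and {\em proper}
if the map $(\lambda,p)\mapsto(p,\varphi(\lambda;p))$ is proper. It
is {\em locally trivial} if $\CC^n$ is covered by invariant
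principal open sets, each of them equivariantly isomorphic to a
product $Z\times\CC$ with the action by translations on the second
factor. Locally trivial actions are proper, and proper actions are
free (see \cite{DFG}). Finally the action is {\em triangular} if
$\der(x_i)$ belongs to $\CC[x_1,\dots,x_{i-1}]$ for every $i$.

By a theorem of Zariski \cite{Za}, the ring of invariants is
finitely generated for $n\leq 3$. This fails for $n=7$ by an example
of Roberts (\cite{Ro}, see also \cite{DF1}), for $n=6$ by an example
of Freudenburg \cite{Fr}, and for $n=5$ by an example of Daigle and
Freudenburg \cite{DaF}. These three actions have fixed points, which
leads to the following question:
\begin{quote}
{\em Is the ring of invariants of a free $\CP$-action on $\CC^n$
finitely generated? Is this true at least for proper actions, or for
locally trivial ones?}
\end{quote}
Kaliman \cite{Ka1} proved that free actions on $\CC^3$ are
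translations. So are the proper triangular actions on $\CC^4$, by a
theorem of Dubouloz, Finston and Jaradat \cite{DFJ}, and more
generally the proper actions on $\CC^4$ which preserve a coordinate
\cite{Ka2}. On $\CC^5$, locally trivial actions which are not
translations were found by Winkelmann \cite{Wi}, and later by Asok
and Doran \cite{AD} and by Finston and Jaradat \cite{FJ}. In all
these examples the invariants are finitely generated. Deveney and
Finston studied the locally trivial case in \cite{DF2}, and they
assert in \cite{DF3} that every locally trivial action on a
factorial affine variety has a finitely generated ring of
invariants. We show that the answer is negative, even in the most
restrictive form of the question. More precisely:

\begin{theorem} \label{proper}
In the ring $\CC[x,y,z,w,u]$, consider the polynomials
$$ s=y^3-1+x^3z, \qquad v=3y^2s^2w+3x^3ysw^2+x^6w^3-s^3z $$
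and the triangular derivation
$$ \der=x^3\frac{\der}{\der y}-3y^2\frac{\der}{\der z}
-s\frac{\der}{\der w}+x(1+v)\frac{\der}{\der u}. $$
The $\CP$-action on $\CC^5$ generated by $\der$ is free, proper and
locally trivial. Its ring of invariants is not Noetherian, and in
particular it is not finitely generated.
\end{theorem}

By adding variables, we get such an action on $\CC^n$ for every
$n\geq 5$. By \cite{DFJ} and \cite{Ka2}, five is the smallest
possible dimension for a proper action which is triangular, or which
merely preserves a coordinate. Theorem \ref{proper} also shows that
the assertion of \cite{DF3} quoted above is incorrect. We give in
section {\bf 6} an independent refutation of that assertion, on a
factorial variety built from Roberts' example.

The quotients constructed in \cite{Wi} and \cite{AD} are
contractible varieties obtained by removing a closed set of
codimension $\geq 2$ from an affine variety. Our quotient is of a
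different kind.

\begin{corollary} \label{fourfold}
There exists a smooth contractible quasi-affine fourfold whose ring
of regular functions is not Noetherian. It is not the complement of
a closed set of codimension $\geq 2$ in any irreducible affine
variety.
\end{corollary}

The proof of theorem \ref{proper} runs as follows. The derivation
$\der$ kills four polynomials $x,s,t,v$, subject to the single
relation $t^3-s^3-s^4=x^3v$. The map from $\CC^5$ to this
hypersurface is not surjective, since it misses the point
$(0,0,0,-1)$. The factor $1+v$ vanishes at this point. This does no
harm to local triviality, because no orbit lies above the point, but
it has a strong effect on the invariants. Indeed the slice
$\{v=-1\}$ has a singularity there whose tangent cone is the cone
over the Fermat cubic, and we use it to map the ring of invariants
onto the non-Noetherian ring $\CC+x\,\CC[x,\rho]$. This is done in
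sections {\bf 2-3-4}.

Two ingredients come from earlier work. The use of a coefficient of
the form $1+(\mbox{invariant})$ is taken from Winkelmann's example
\cite{Wi}. The \v{C}ech class $x^2/st$ on a cubic cone is a known
source of non-finite generation in characteristic zero, see Neeman
\cite{Ne} and Brenner \cite{Br}, and lemma \ref{lead} below follows
the pattern of Roberts' argument \cite{Ro}. What is new is the way
in which this class is made to appear in a proper action on an
affine space.

Our second result concerns a wider class of rings. A subalgebra $A$
of a domain $B$ is {\em factorially closed} if all the divisors in
$B$ of the non-zero elements of $A$ lie in $A$. Rings of invariants
of $\CP$-actions have this property, which is studied for its own
sake in \cite{CGM}. Kuroda found counterexamples to Hilbert's
fourteenth problem in four and in three variables \cite{Ku1,Ku2}.
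But among factorially closed subalgebras, the smallest counterexample
that we know of is the one in \cite{DaF}, which has transcendence
degree four in five variables. We settle the remaining cases.

\begin{theorem} \label{fact}
The polynomial ring in four variables contains a factorially closed
subalgebra of transcendence degree three which is not Noetherian.
Moreover, for $0\leq d\leq n$, the factorially closed subalgebras of
$\CX$ of transcendence degree $d$ are all finitely generated if and
only if $d\leq 2$ or $d=n$.
\end{theorem}

The subalgebra is the graded ring attached to a degree function on
$\CC[X,Y]$. Mondal and Netzer \cite{MN} showed that rings of this
type need not be finitely generated. The point here is to embed one
of them as a factorially closed subalgebra, and we achieve this with
a non-constant unit on an affine curve. The details are in section
{\bf 5}.

Section {\bf 6} contains two examples. The first one explains the
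role of the factor $1+v$, and the second one concerns the assertion
of \cite{DF3}.

\section{Some preliminary lemmas}

The three lemmas of this section are standard, and we include their
short proofs. All rings are $\CC$-algebras. If $h$ is a non-zero
element of a domain $C$, we write $C_h=C[1/h]$.

\begin{lemma} \label{slice}
Let $\der$ be a locally nilpotent derivation of a domain $B$, with
kernel $A$. Let $g\in B$ be such that $h=\der(g)$ is a non-zero
element of $A$. Then $g$ is transcendental over $A$ and
$B_h=A_h[g]$. In particular, if $C$ is a subring of $A_h$ such that
$C[g]=B_h$, then $C=A_h$.
\end{lemma}
\dem If $b=\sum_{k\leq m}a_kg^k$ with $a_k\in A_h$, then
$\der^m(b)=m!\,h^ma_m$. Hence $g$ is transcendental over $A$. If
$b\in B_h$ is killed by $\der^{m+1}$, then $\der^m(b)\in A_h$ and
$b-\der^m(b)g^m/(m!\,h^m)$ is killed by $\der^m$. This gives
$B_h=A_h[g]$ by induction on $m$. The last assertion follows by
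comparing the coefficients of $g^0$. \qed

\begin{lemma} \label{triv}
Let $\varphi$ be the action on $\CC^n$ generated by a locally
nilpotent derivation $\der$ of $B=\CX$, with kernel $A$. Let
$g_1,\dots,g_m\in B$ be such that the $h_i=\der(g_i)$ are non-zero
invariants with no common zero in $\CC^n$. Then $\varphi$ is locally
trivial, proper and free. The open set
${\cal X}=\bigcup_i\Spec A_{h_i}$ of $\Spec A$ is a smooth
quasi-affine variety, the map $\CC^n\rightarrow{\cal X}$ is a
Zariski locally trivial bundle with fibre $\CC$, and the ring of
regular functions of ${\cal X}$ is $A$.
\end{lemma}
\dem By lemma \ref{slice}, the open set $\{h_i\neq 0\}$ of $\CC^n$
is the product of $\Spec A_{h_i}$ by a line, and $\varphi$
translates the coordinate $g_i/h_i$ of this line. Therefore each
$\Spec A_{h_i}$ is smooth of finite type, and $\varphi$ is locally
trivial and free. Since $\bigcap_iB_{h_i}=B$, we have
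$\bigcap_iA_{h_i}=A$. This proves the assertions on ${\cal X}$. Now
choose polynomials $b_i$ such that $\sum b_ih_i=1$. Then:
$$ \lambda=\sum_i b_i(p)\big(g_i(\varphi(\lambda;p))-g_i(p)\big). $$
So $(\lambda,p)\mapsto(p,\varphi(\lambda;p))$ is a closed immersion,
and $\varphi$ is proper. \qed

\begin{lemma} \label{fc}
Let $A$ be a factorially closed subalgebra of a domain $B$. Then
every element of $B$ which is algebraic over $A$ lies in $A$.
Moreover $A[T_1,\dots,T_m]$ is factorially closed in
$B[T_1,\dots,T_m]$.
\end{lemma}
\dem A non-zero element $b$ which is algebraic over $A$ satisfies an
equation over $A$ with non-zero constant term. As $b$ divides this
term, it lies in $A$.

Now let $G,H\in B[T_1,\dots,T_m]$ be such that $GH$ is a non-zero
element of $A[T_1,\dots,T_m]$. For all $p$ in a dense subset of
$\CC^m$, the product $G(p)H(p)$ is a non-zero element of $A$, so
that $G(p)\in A$. Thus $G$ induces the zero polynomial map from
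$\CC^m$ to the vector space $B/A$, and its coefficients lie in $A$.
\qed

\section{Construction of the action}

In this section and in the next one, we set $B=\CC[x,y,z,w,u]$, we
let $s$, $v$, $\der$ be as in theorem \ref{proper}, and we denote by
$A$ the kernel of $\der$. Since $s\in\CC[x,y,z]$ and
$v\in\CC[x,y,z,w]$, the derivation $\der$ is triangular, hence
locally nilpotent. We introduce four more polynomials:
$$ t=ys+x^3w, \qquad f=1+v, \qquad r=x^2u-fy, \qquad q=su+xfw. $$

\begin{lemma} \label{rel}
The polynomials $x,s,t,v,f,r,q$ are invariant, and they satisfy:
\begin{align}
t^3-s^3-s^4&=x^3v, \label{cubic}\\
sr+tf&=x^2q. \label{linear}
\end{align}
Moreover $s$ and $t$ are coprime in $B$.
\end{lemma}
\dem Relation (\ref{cubic}) follows from the two equalities:
$$ t^3=y^3s^3+3x^3y^2s^2w+3x^6ysw^2+x^9w^3, \qquad
s^3+s^4=s^3(y^3+x^3z). $$
For relation (\ref{linear}), we have
$sr+tf=x^2su-fys+fys+x^3fw=x^2q$. Next $\der(x)=0$, and:
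$$ \der(s)=3y^2x^3-3x^3y^2=0, \qquad \der(t)=x^3s-x^3s=0. $$
So $v$ and $f$ are invariant by (\ref{cubic}). Then
$\der(r)=x^3f-fx^3=0$, and $q$ is invariant by (\ref{linear}).
Finally $s$ is irreducible, because it has degree one in $z$ with
coprime coefficients. It does not divide $x^3w$, so it does not
divide $t$. \qed

\begin{proposition} \label{loctriv}
The derivation $\der$ satisfies the assumptions of lemma \ref{triv}.
Hence its action is locally trivial, proper and free.
\end{proposition}
\dem Consider the polynomial $g=-f^3z-3xfyu^2+2x^3u^3$. As
$\der(u)=xf$, we get:
$$ \der(g)=3f^3y^2-3x^4fu^2-6x^2f^2yu+6x^4fu^2
=3f(x^2u-fy)^2=3fr^2. $$
Thus $\der(y)=x^3$, $\der(-w)=s$ and $\der(g)=3fr^2$ are non-zero
invariants. At a point of $\CC^5$ where $x=s=0$, we have $y^3=1$ and
$v=0$. So $f=1$, $r=-y$ and $3fr^2=3y^2\neq 0$ at this point. \qed

\begin{lemma} \label{charts}
The polynomials $x,s,t,r$ are algebraically independent, and:
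$$ A_x=\CC[x^{\pm1},s,t,r], \qquad A_s=\CC[x,s^{\pm1},t,v,q]. $$
\end{lemma}
\dem The ring $\CC[x^{\pm1},s,t,r]$ is contained in $A_x$, and it
contains $f$ by (\ref{cubic}). The formulas
$$ z=\frac{s+1-y^3}{x^3}, \qquad w=\frac{t-ys}{x^3}, \qquad
u=\frac{r+fy}{x^2} $$
show that $y$ generates $B_x$ over this ring. So $x,s,t,r,y$ are
algebraically independent, and lemma \ref{slice} gives the first
equality. In the same way, the formulas
$$ y=\frac{t-x^3w}{s}, \qquad
z=\frac{3y^2s^2w+3x^3ysw^2+x^6w^3-v}{s^3}, \qquad
u=\frac{q-xfw}{s} $$
show that $w$ generates $B_s$ over $\CC[x,s^{\pm1},t,v,q]$. This
gives the second equality. \qed

\section{Proof of the first theorem}

By proposition \ref{loctriv}, we only have to show that $A$ is not
Noetherian. Lemma \ref{charts} allows us to define a homomorphism:
$$ \eps:A_x=\CC[x^{\pm1},s,t,r]\longrightarrow\CC[x^{\pm1},r],
\qquad x\mapsto x,\quad s\mapsto 0,\quad t\mapsto -x,\quad
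r\mapsto r. $$
We set $\rho=r/x$, so that $\CC[x,\rho]$ is a polynomial ring in two
variables. Our goal is the following statement.

\begin{proposition} \label{image}
The image $\eps(A)$ is equal to $\CC+x\,\CC[x,\rho]$.
\end{proposition}

Let us first see how it implies our results. The ideal
$\mathfrak m=x\,\CC[x,\rho]$ of $\eps(A)$ has residue field $\CC$,
and $\mathfrak m^2=x^2\CC[x,\rho]$. So the elements $x\rho^d$,
$d\geq 0$, are linearly independent in $\mathfrak m/\mathfrak m^2$,
and $\mathfrak m$ is not finitely generated. Hence neither $\eps(A)$
nor $A$ is Noetherian, which proves theorem \ref{proper}.

For corollary \ref{fourfold}, take the variety ${\cal X}$ of lemma
\ref{triv}. It is contractible, since it is the base of a fibre
bundle with total space $\CC^5$ and fibre $\CC$. If it were the
complement of a closed set of codimension $\geq 2$ in an irreducible
affine variety, then $A$ would be the coordinate ring of the
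normalization of that variety, which is finitely generated.

The proof of proposition \ref{image} takes up the next three
subsections.

\subsection{Construction of the modules $E_d$}

Let $R=\CC[x,s,t,v^{\pm1}]\subset B_v$. The elements $x,s,t$ are
algebraically independent, and the polynomial $t^3-s^3-s^4-x^3v$ is
irreducible in four variables. So (\ref{cubic}) generates all the
relations between $x,s,t,v$. It follows that $R$ is free over
$\CC[v^{\pm1},s,t]$ with basis $1,x,x^2$, and that the monomials
$$ x^is^jt^k, \qquad 0\leq i\leq 2,\quad j,k\in\mathbb Z, $$
form a basis of $R_{st}$ over $\CC[v^{\pm1}]$. The subring $R_s$ is
spanned by those with $k\geq 0$, and $R_t$ by those with $j\geq 0$.
In particular $R_s\cap R_t=R$. We denote by $L$ the
$\CC[v^{\pm1}]$-span of the basis monomials with $i+j+k\geq 1$, and
we set:
$$ c=\frac{x^2}{st}. $$

\begin{lemma} \label{cech}
We have $cL\subset L$ and $L=(L\cap R_s)+(L\cap R_t)$. Moreover, if
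$a\in R$ and $ac\in R_s+R_t$, then $a$ belongs to the ideal
$(x,s,t)$ of $R$.
\end{lemma}
\dem Call $i+j+k$ the order of the basis monomial $x^is^jt^k$. Since
$x^3=(t^3-s^3-s^4)/v$, multiplication by $x$ sends a basis monomial
of order $m$ to a combination of basis monomials of order
$\geq m+1$. Hence $cL\subset L$. A basis monomial with $j<0$ and
$k<0$ has order $\leq 0$. So each basis monomial of $L$ lies in
$R_s$ or in $R_t$, which gives the second assertion.

For the last one, write $a=\gamma+\ell$ with
$\gamma\in\CC[v^{\pm1}]$ and $\ell\in L\cap R$. Then
$\ell c\in L\subset R_s+R_t$, and so $\gamma c\in R_s+R_t$. But $c$
is a basis monomial with $j=k=-1$. Therefore $\gamma=0$, and
$a=\ell$ lies in $(x,s,t)$. \qed

Let $U,V$ be two indeterminates, and set $W=U-cV$. For $d\geq 0$, we
denote by $E_d$ the $R$-module of the forms of degree $d$ in $U,V$
which lie in
$$ R_s[U,V]\cap R_t[W,V]. $$
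In other words, write a form $P\in R_{st}[U,V]$ of degree $d$ as:
\begin{equation} \label{form}
P=\sum_{k=0}^d a_kU^kV^{d-k}=\sum_{k=0}^d b_kW^kV^{d-k}, \qquad
b_k=a_k+\sum_{j>k}\binom{j}{k}c^{j-k}a_j.
\end{equation}
Then $P\in E_d$ if and only if all the $a_k$ lie in $R_s$ and all
the $b_k$ lie in $R_t$. In that case $a_d=b_d$ belongs to $R$. We
write $a_k(P)$ when the form has to be specified. The next two
lemmas deal with the two extreme coefficients.

\begin{lemma} \label{lead}
If $d\geq 1$ and $P\in E_d$, then $a_d(P)$ belongs to the ideal
$(x,s,t)$ of $R$. For every $d\geq 0$, there exists $P\in E_d$ such
that $a_d(P)=x$.
\end{lemma}
\dem If $d\geq 1$, then $d\,a_dc=b_{d-1}-a_{d-1}$ lies in $R_s+R_t$,
and the first assertion follows from lemma \ref{cech}.

For the second one, we choose $a_k\in L\cap R_s$ by descending
induction on $k$, starting with $a_d=x$. Suppose that
$a_d,\dots,a_{k+1}$ have been chosen. By lemma \ref{cech}, the sum
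$\sum_{j>k}\binom{j}{k}c^{j-k}a_j$ lies in $L$, and it can be
written $\ell+\ell'$ with $\ell\in L\cap R_s$ and $\ell'\in R_t$. We
take $a_k=-\ell$, so that $b_k=\ell'$ lies in $R_t$. \qed

\begin{lemma} \label{sat}
Let $J_d=\{a_0(P),\ P\in E_d\}\subset R_s$. If $\beta\in R_s$ and
$f\beta\in J_d$, then $\beta\in J_d$.
\end{lemma}
\dem We define a $\mathbb Z$-grading of $R_{st}[U,V]$ by giving
weight $1$ to $x$, weight $-3$ to $v$, weight $-2$ to $V$, and
weight $0$ to $s,t,U$. This is possible because relation
(\ref{cubic}) is homogeneous. The element $W$ is homogeneous of
weight $0$. So $R_s[U,V]$ and $R_t[W,V]$ are graded subrings, $E_d$
is a graded $R$-module, and $J_d$ is a graded submodule of $R_s$.

Let $m$ be a non-zero element of the graded module $R_s/J_d$. As $v$
has negative weight, $m$ and $fm=m+vm$ have the same component of
highest weight. Therefore $fm\neq 0$. \qed

\subsection{Description of the invariants}

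For $P\in E_d$, we set $\Phi(P)=P(f/s,q)$. By relation
(\ref{linear}), the substitution $U=f/s$, $V=q$ sends $W$ to
$(tf-x^2q)/st=-r/t$. With the notation of (\ref{form}), we thus
have:
\begin{equation} \label{Phi}
\Phi(P)=\sum_{k=0}^d a_k\Big(\frac{f}{s}\Big)^kq^{d-k}
=\sum_{k=0}^d b_k\Big(-\frac{r}{t}\Big)^kq^{d-k}.
\end{equation}

\begin{proposition} \label{descr}
The ring $A_v$ is the sum of the modules $\Phi(E_d)$, $d\geq 0$.
\end{proposition}
\dem By (\ref{Phi}), the element $\Phi(P)$ lies both in $A_{vs}$ and
in $A_{vt}$. Since $s$ and $t$ are coprime in $B$, we have
$B_{vs}\cap B_{vt}=B_v$. So $\Phi(P)$ is an element of $B_v$ killed
by $\der$, that is an element of $A_v$.

Conversely, let $p$ be a non-zero element of $A_v$, and let $K$ be
the fraction field of $R$. By lemma \ref{charts}, $p$ lies in
$R_s[q]$ and in $R_x[r]$, and $r=(x^2q-tf)/s$ is transcendental over
$K$. So $q$ is transcendental over $K$, and $p$ has the same degree
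$d$ as a polynomial in $q$ and as a polynomial in $r$. Write:
$$ p=\sum_{k=0}^d\beta_kq^k
=\sum_{k=0}^d\alpha_k\Big(\frac{x^2q-tf}{s}\Big)^k,
\qquad \beta_k\in R_s,\quad \alpha_k\in R_x. $$
This is an identity of polynomials in $q$ over $K$, and so we may
replace $q$ by $fV/(sU)$ in it. The element $(x^2q-tf)/s$ then
becomes $-tfW/(sU)$. After multiplication by $(sU)^d$, we obtain a
form of degree $d$:
$$ P=\sum_{k=0}^d\beta_k(fV)^k(sU)^{d-k}
=\sum_{k=0}^d\alpha_k(-tfW)^k(sU)^{d-k}. $$
The first expression shows that $P$ lies in $R_s[U,V]$, hence in
$R_{st}[W,V]$. Since $sU=sW+(x^2/t)V$, the second expression shows
that $P$ lies in $R_{xt}[W,V]$. Now $x$ and $s$ generate the unit
ideal of $R_t$ by (\ref{cubic}), so that $R_{st}\cap R_{xt}=R_t$.
Therefore $P$ belongs to $E_d$.

Its coefficient $a_0(P)$ is $f^d\beta_d$. By applying lemma
\ref{sat} $d$ times, we find a form $P'\in E_d$ such that
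$a_0(P')=\beta_d$. By the first equality in (\ref{Phi}), the element
$p-\Phi(P')$ of $A_v$ is zero or has degree $<d$ in $q$. We conclude
by induction on $d$. \qed

\subsection{Computation of the image}

\noindent{\em Proof of proposition \ref{image}:} Relations
(\ref{cubic}) and (\ref{linear}) give:
$$ \eps(v)=-1, \qquad \eps(f)=0, \qquad \eps(q)=0. $$
As $\eps(v)$ and $\eps(t)$ are units of $\CC[x^{\pm1},r]$, the
homomorphism $\eps$ extends to the ring $A_{xtv}$, which contains
$A_v$ and $R_t$. We have $\eps(A_v)=\eps(A)$, because $\eps(v)$ is a
constant. Moreover $\eps$ maps $R$ onto $\CC[x]$, and it maps the
ideal $(x,s,t)$ of $R$ into $x\,\CC[x]$.

Let $P\in E_d$. In the last sum of (\ref{Phi}), the $b_k$ lie in
$R_t$, and $\eps$ kills every term which contains $q$. Since
$b_d=a_d$, this leaves:
$$ \eps(\Phi(P))=\eps(a_d(P))\,\rho^d. $$
This element lies in $\CC[x]$ if $d=0$, and in $x\,\CC[x,\rho]$ if
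$d\geq 1$, by the first part of lemma \ref{lead}. By proposition
\ref{descr}, we get $\eps(A)\subset\CC+x\,\CC[x,\rho]$. By the
second part of lemma \ref{lead}, $\eps(A)$ contains $x\rho^d$ for
every $d\geq 0$. These elements generate the algebra
$\CC+x\,\CC[x,\rho]$, whence the equality. \qed

For instance, the invariant $(tr^2-s(1+s)f^2)/x^2$ is a polynomial,
and its image by $\eps$ is $-x\rho^2$. Note that the characteristic
plays a role in lemma \ref{lead}, where we divided by $d$.

\section{Factorially closed subalgebras}

We now turn to theorem \ref{fact}. This section does not depend on
the previous two. In the ring $B'=\CC[a,b,z,w]$, we consider the
polynomials:
$$ \tau=b^2-a^4-a, \qquad \eta=2a^3+1+2ab, \qquad
\eta'=2a^3+1-2ab. $$
We will use only the following properties:
\begin{itemize}
\item For every $\lambda\in\CC$, the polynomial $\tau-\lambda$ is
irreducible. Indeed $a^4+a+\lambda$ is not a square in $\CC[a]$.
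\item The class of $\eta$ in $\CC[a,b]/(\tau)$ is a non-constant
unit, and its inverse is the class of $\eta'$. Indeed $1,b$ is a
basis of this ring over $\CC[a]$, and $\eta\eta'=1-4a^2\tau$.
\end{itemize}
We then set:
$$ g_1=\eta^2+\tau^6z, \qquad g_2=\eta^3+\tau^5\eta'^2+\tau^6w,
\qquad A'=B'\cap\CC[\tau^{\pm1},g_1,g_2]. $$
The ring $B'_\tau$ is the polynomial ring in $g_1,g_2$ over
$\CC[a,b]_\tau$. So $\tau,g_1,g_2$ are algebraically independent,
and $A'$ has transcendence degree three.

\begin{lemma} \label{closed}
The algebra $A'$ is factorially closed in $B'$.
\end{lemma}
\dem Since every $\tau-\lambda$ is irreducible, $\CC[\tau]$ is
factorially closed in $\CC[a,b]$. By lemma \ref{fc},
$\CC[\tau,g_1,g_2]$ is factorially closed in $\CC[a,b,g_1,g_2]$. Let
$G,H\in B'$ be such that $GH$ is a non-zero element of $A'$. For $m$
large enough, $\tau^mG$ and $\tau^mH$ lie in $\CC[a,b,g_1,g_2]$, and
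their product lies in $\CC[\tau,g_1,g_2]$. Hence
$\tau^mG\in\CC[\tau,g_1,g_2]$, and $G\in A'$. \qed

Set $X=g_1/\tau^2$ and $Y=g_2/\tau^3$, so that
$\CC[\tau^{\pm1},g_1,g_2]$ is the direct sum of the spaces
$\tau^k\CC[X,Y]$, $k\in\mathbb Z$. Let $\xi,\omega$ be two
indeterminates. To every $F\in\CC[X,Y]$ we attach the Laurent
polynomial:
$$ F^*=F\big(\xi^2,\ \xi^3+\xi^{-2}+\omega\xi^{-3}\big)
\in\CC[\xi^{\pm1},\omega]. $$
We denote by $N_k$ the space of those $F$ such that $F^*$ has degree
$\leq k$ in $\xi$.

\begin{lemma} \label{graded}
We have $A'=\bigoplus_{k\in\mathbb Z}\tau^kN_k$.
\end{lemma}
\dem Let $e$ be an indeterminate, and set
$D=\CC[\tau,e^{\pm1},\omega]$. Consider the
$\CC[\tau^{\pm1}]$-homomorphism:
$$ \psi:\CC[\tau^{\pm1},g_1,g_2]\longrightarrow D_\tau, \qquad
g_1\mapsto e^2, \quad
g_2\mapsto e^3+\tau^5e^{-2}+\tau^6e^{-3}\omega. $$
It sends $\tau^kF(X,Y)$ to $\tau^kF^*(e/\tau,\omega)$. This element
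is homogeneous of degree $k$ in $(\tau,e)$, and it lies in $D$ if
and only if $F\in N_k$. So it is enough to prove that
$A'=\psi^{-1}(D)$.

Let $\widehat B$ be the $\tau$-adic completion of $B'$. In this
ring, $\tau$ is not a zero divisor and $\eta$ is a unit. The
binomial series provides a unit $e_0=\eta(1+\tau^6z/\eta^2)^{1/2}$
such that $e_0^2=g_1$ and $e_0\equiv\eta$ modulo $\tau^6$. Since
$\eta'^2\equiv e_0^{-2}$ modulo $\tau$, we can write:
$$ g_2=e_0^3+\tau^5e_0^{-2}+\tau^6(w+\kappa), $$
where $\kappa$ lies in the completion of $\CC[a,b,z]$. Let
$j:D\rightarrow\widehat B$ be the $\CC[\tau]$-homomorphism such that
$j(e)=e_0$ and $j(\omega)=e_0^3(w+\kappa)$, and extend it to the
localizations at $\tau$. Then $j\circ\psi$ is the natural map from
$\CC[\tau^{\pm1},g_1,g_2]\subset B'_\tau$ to $\widehat B_\tau$.

In the domain $B'/\tau B'$, the class of $j(e)$ is not constant and
does not involve $w$, while the class of $j(\omega)$ has degree one
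in $w$. These classes are therefore algebraically independent, and
$j$ is injective modulo $\tau$. It follows that an element of
$D_\tau$ is sent into $\widehat B$ if and only if it lies in $D$.
Likewise, since $B'/\tau B'=\widehat B/\tau\widehat B$, an element
of $B'_\tau$ is sent into $\widehat B$ if and only if it lies in
$B'$. This gives $A'=\psi^{-1}(D)$. \qed

\begin{lemma} \label{count}
We have $N_k=0$ for $k<0$ and $N_0=\CC$. The space $N_1$ is
infinite-dimensional.
\end{lemma}
\dem Set $Z=(Y^2-X^3)/2$. Then:
$$ X^*=\xi^2, \qquad Y^*=\xi^3+\xi^{-3}(\xi+\omega), \qquad
Z^*=(\xi+\omega)+\tfrac12\,\xi^{-6}(\xi+\omega)^2. $$
The monomials $X^iY^jZ^l$, with $i,l\geq 0$ and $j\in\{0,1\}$, form
a basis of $\CC[X,Y]$. For the total degree in $(\xi,\omega)$, the
leading form of $(X^iY^jZ^l)^*$ is:
$$ \xi^m(\xi+\omega)^l, \qquad m=2i+3j. $$
The integer $m$ takes exactly once each non-negative value other
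than $1$. So these leading forms are linearly independent. Call
$m+l$ the weight of the monomial. If $F\neq 0$ and $n$ is the
largest weight of a monomial of $F$, then the leading form of $F^*$
is a non-zero combination of the forms $\xi^m(\xi+\omega)^{n-m}$
with $0\leq m\leq n$ and $m\neq 1$.

Suppose that $F$ lies in $N_0$. This leading form contains no
positive power of $\xi$, so it is equal to $\gamma\omega^n$ with
$\gamma\neq 0$. But for $n\geq 1$, the expansion of
$\omega^n=((\xi+\omega)-\xi)^n$ contains the term
$-n\,\xi(\xi+\omega)^{n-1}$. Hence $n=0$ and $F$ is constant. This
proves the first two assertions.

Now let $M_n$ be the span of the basis monomials of weight $\leq n$.
Its dimension is $(n+1)(n+2)/2-n$. For $F\in M_n$, the Laurent
polynomial $F^*$ is a combination of monomials $\xi^i\omega^l$ with
$l\geq 0$ and $i+l\leq n$. Exactly $n(n-1)/2$ of them have
$i\geq 2$, and $F$ lies in $N_1$ when their coefficients vanish.
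Therefore, for every $n\geq 1$:
$$ \dim N_1\ \geq\ \frac{(n+1)(n+2)}{2}-n-\frac{n(n-1)}{2}=n+1. $$
\qed

\noindent{\em Proof of theorem \ref{fact}:} By lemmas \ref{graded}
and \ref{count}, $A'$ is a graded algebra with no element of
negative degree, whose part of degree $0$ is $\CC$ and whose part of
degree $1$ is infinite-dimensional. So its ideal
$\bigoplus_{k\geq1}\tau^kN_k$ is not finitely generated. With lemma
\ref{closed}, this proves the first assertion.

Suppose that $3\leq d<n$. The algebra $A'[T_1,\dots,T_{d-3}]$ has
transcendence degree $d$ and is not Noetherian. By lemma \ref{fc},
it is factorially closed in $B'[T_1,\dots,T_{d-3}]$, hence in
$B'[T_1,\dots,T_{n-4}]$, which is a polynomial ring in $n$
variables.

Conversely, let $C$ be a factorially closed subalgebra of $\CX$ of
transcendence degree $d$, with fraction field $K$. If $d=n$, then
$C=\CX$ by lemma \ref{fc}. In any case the same lemma gives
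$C=K\cap\CX$. Zariski's theorem \cite{Za} states that such an
intersection is finitely generated when the field $K$ has
transcendence degree $\leq 2$ over $\CC$. \qed

Note also that $A'$ is the kernel of the jacobian derivation
$G\mapsto J(G,\tau,g_1,g_2)$ of $B'$. Indeed this kernel consists of
the polynomials which are algebraic over $\CC[\tau,g_1,g_2]$, and
lemma \ref{fc} applies.

\section{Two examples}

The first example below places the action of theorem \ref{proper} in
a family of proper actions which contains an equivariantly trivial
one. The second one shows that on an arbitrary factorial variety,
locally trivial counterexamples are easy to produce.

\subsection{First example}

For $\lambda\in\CC$, let $\der_\lambda$ be the derivation obtained
from $\der$ by replacing $1+v$ with $f=1+\lambda v$. We define
$r,q,g$ by the same formulas as in section {\bf 3}. Lemma \ref{rel}
and proposition \ref{loctriv} hold with the same proofs, so every
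$\der_\lambda$ generates a locally trivial action.

If $\lambda\neq 0$, choose $\mu$ such that $\mu^{-3}=\lambda$. The
automorphism of $B$ given by
$$ (x,y,z,w,u)\longmapsto(\mu x,\ y,\ \mu^{-3}z,\ \mu^{-3}w,\
\mu^{-2}u) $$
conjugates $\der$ to $\mu^3\der_\lambda$. So the kernel of
$\der_\lambda$ is not finitely generated. If $\lambda=0$, then
$r=x^2u-y$, the invariant $\sigma=(s+1+r^3)/x^2$ is a polynomial,
and:
$$ \der_0\Big(x\sigma u-\frac{rg}{3}+w\Big)=x^2\sigma-r^3-s=1. $$
By lemma \ref{slice}, the kernel of $\der_0$ is isomorphic to a
quotient of $B$, and it is finitely generated.

The difference between the two cases can be read on the line
$\{x=s=t=0\}$ of the hypersurface (\ref{cubic}). The image of
$\CC^5$ by the map $(x,s,t,v)$ meets this line only at the origin,
where $f$ is always equal to $1$. Finite generation fails exactly
when $f$ vanishes at one of the missing points of the line.

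\subsection{Second example}

Let $C$ be the kernel of Roberts' derivation:
$$ x_1^3\frac{\der}{\der y_1}+x_2^3\frac{\der}{\der y_2}
+x_3^3\frac{\der}{\der y_3}+(x_1x_2x_3)^2\frac{\der}{\der y_4}. $$
This ring is not finitely generated (\cite{Ro}, \cite{DF1}). As it
is factorially closed in a polynomial ring, it is factorial, and
$x_1,x_2$ are non-associate primes of $C$. By lemma \ref{slice}, the
rings $C_{x_1}$ and $C_{x_2}$ are finitely generated. Consider the
domain:
$$ C'=C[T_1,T_2]/(x_1T_1+x_2T_2-1). $$
The elements $x_1,x_2$ generate its unit ideal, and the rings
$C'_{x_1}=C_{x_1}[T_2]$ and $C'_{x_2}=C_{x_2}[T_1]$ are finitely
generated. So $C'$ is finitely generated. The element $x_1$ is prime
in $C'$, because $C'/x_1C'=(C/x_1C)_{x_2}[T_1]$. As $C'_{x_1}$ is
factorial, so is $C'$ by Nagata's criterion.

The $C$-derivation which sends $T_1$ to $x_2$ and $T_2$ to $-x_1$
generates a locally trivial action on the factorial affine variety
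$\Spec C'$. Its ring of invariants is $C_{x_1}\cap C_{x_2}=C$. Thus
the assertion of \cite{DF3} already fails for this simple reason.
The construction gives no control on the variety $\Spec C'$,
however, and it does not answer the question for $\CC^n$.

\end{document}
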